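\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\begin{document}

\title[Tree-like isospectral drums]{Systems of imprimitivity and tree-like isospectral drums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar domain obtained by repeatedly reflecting a tile in its sides is tree-like if its gluing pattern is a tree. We classify the transplantable pairs of tree-like domains, with no restriction on the number of tiles, on the number of sides or on the associated permutation group. After enlarging the tile, every non-congruent pair has $7$, $13$ or $15$ tiles and arises from the points and the hyperplanes of a finite projective space.

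As a consequence, a tree-like domain has at most one transplantable partner. In particular, transplantation cannot produce three tree-like drums of different shapes with the same sound.
\end{abstract}

\subjclass[2020]{Primary 58J53; Secondary 20B05, 05C05, 35P05}
\keywords{isospectral domains, transplantation, permutation character, system of imprimitivity}

\maketitle

\section{Introduction}\label{intro}
Kac~\cite{Kac} asked whether a bounded planar domain is determined by the spectrum of its Laplacian. Gordon, Webb and Wolpert~\cite{GWW} showed that it is not, using ideas of Sunada~\cite{Sunada} and B\'erard~\cite{Berard}. Soon afterwards, Buser, Conway, Doyle and Semmler~\cite{BCDS} listed seventeen families of isospectral pairs, all built in the following way.

Fix a polygon, the \defn{tile}, and label some of its sides by $1,\ldots,r$. An \defn{unfolded domain} is formed from finitely many non-overlapping copies of the tile by gluing some pairs of copies along equally labelled sides, so that the result is connected. Glued copies must be mirror images in their common side, and the sides that are not glued belong to the boundary. Let $X$ be the set of copies, and let $s_i$ exchange the copies glued along side $i$ and fix all the others. This gives an action on $X$ of
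$$W=\langle s_1,\ldots,s_r\mid s_1^2=\cdots=s_r^2=1\rangle,$$
and the $W$-set $X$ determines the domain up to congruence. Two $W$-sets, and the corresponding domains, are \defn{transplantable} if they have the same permutation character. An intertwining matrix then carries eigenfunctions to eigenfunctions, so the domains are isospectral for both Neumann and Dirichlet boundary conditions.\footnote{For Dirichlet conditions one usually asks to intertwine the matrices having $-1$ on the diagonal at the unglued sides. Conjugation by the diagonal matrix recording the orientation of each copy turns these into the negatives of the permutation matrices. Hence the two notions of transplantability agree.}

The \defn{graph} of a $W$-set $X$ has vertex set $X$ and one edge of colour $i$ for each $2$-cycle of $s_i$. When this graph is a tree, we call $X$ a \defn{tree} and the domain \defn{tree-like}. If no angle of the tile has the form $\pi/k$ with $k$ an integer, then every simply connected unfolded domain is tree-like.\footnote{A cycle in the graph of a simply connected domain surrounds an interior vertex. Around that vertex we see an even number of copies of a single corner of the tile.} Sixteen of the families in~\cite{BCDS} are tree-like, and they have $7$, $13$ or $15$ tiles.

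Two questions have accompanied these examples: are there any others, and can three different drums be pairwise transplantable? We refer to the survey~\cite{GT} for the history. Okada and Shudo~\cite{OS} examined by computer the trees with three colours and at most $13$ tiles. Giraud~\cite{Giraud} and Thas~\cite{Thas06} studied the pairs coming from projective spaces. Schillewaert and Thas~\cite{ST} showed that no new examples arise when the group induced by $W$ is $2$-transitive, and Thas~\cite{Thas18} analysed pairs satisfying a maximality condition on the point stabilizers. To our knowledge, the imprimitive case has remained open. It does not reduce formally to the primitive one. For example, the actions of $\mathrm{GL}_2(3)$ on non-zero vectors and on non-zero covectors are inequivalent, have the same character and contain an $8$-cycle, although their primitive layers are just $\Sym(4)$ and $\Sym(2)$.

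In this paper we answer both questions for tree-like domains. Let $Z$ be a tree. A \defn{side} of $Z$ is a pair $\beta=(z,i)$ with $z^{s_i}=z$. Given a finite set $\Delta$ and, for each side $\beta$, a permutation $t_\beta$ of $\Delta$ with $t_\beta^2=1$, we write $Z[\Delta]$ for the set $Z\times\Delta$ with the action
\begin{equation}\label{eq:inflate}
(z,\delta)^{s_i}=
\begin{cases}
(z^{s_i},\delta)&\text{if }z^{s_i}\ne z,\\
(z,\delta^{t_\beta})&\text{if }\beta=(z,i)\text{ is a side.}
\end{cases}
\end{equation}
Geometrically, we use the whole domain $Z$ as a new tile and unfold it according to $\Delta$.

\begin{theorem}\label{thrm:main}
Let $X$ be a tree and let $Y$ be a $W$-set transplantable with $X$. Then $Y$ is a tree, and one of the following holds:
\begin{enumerate}
\item\label{main1} $X$ and $Y$ are isomorphic;
\item\label{main2} $X\cong Z[\Delta]$ and $Y\cong Z[\Delta^*]$, where $Z$ is a tree, exactly three of the $t_\beta$ are non-trivial, these generate $\PSL_3(2)$, $\PSL_3(3)$ or $\PSL_4(2)$, and $\Delta$ and $\Delta^*$ are the sets of points and of hyperplanes of the corresponding projective space.
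\end{enumerate}
Conversely, whenever $Z[\Delta]$ as in part~\eqref{main2} is a tree, $Z[\Delta^*]$ is transplantable with it, is not isomorphic to it, and is determined by it up to isomorphism.
\end{theorem}

The relevant triples of involutions in these three groups have been enumerated, and they give the sixteen tree-like families of~\cite{BCDS}; see~\cite{Giraud,GT}. We do not use this enumeration.

\begin{corollary}\label{cor}
Up to congruence, a tree-like domain is transplantable with at most one other unfolded domain on the same tile. If such a partner exists, then the two domains are unfoldings of $7$, $13$ or $15$ copies of a common tile, glued along three of its sides.
\end{corollary}
\begin{proof}
Isomorphic $W$-sets give congruent domains, so Theorem~\ref{thrm:main} yields the first assertion. In part~\eqref{main2}, the copies of the tile indexed by $Z\times\{\delta\}$ form a polygonal domain whose shape does not depend on $\delta$. By~\eqref{eq:inflate}, these larger tiles are glued by reflections in the three sides $\beta$ with $t_\beta\neq1$.
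\end{proof}

Our result says nothing about domains whose graph has cycles, such as the pair with $21$ tiles in~\cite{BCDS}, nor about isospectral domains that are not transplantable. The proof uses no computer calculation. It depends on the classification of the finite simple groups through Theorem~\ref{thrm:jones}.

Transplantable $W$-sets have the same derangements, so our problem is a relative of the study of Kronecker classes, and we take our method from there. Cazzola, Gogniat and Spiga~\cite{CGS} bound the degree of a transitive group whose derangement graph has no $4$-clique by passing through its systems of imprimitivity one at a time. At each passage, following Praeger~\cite{Praeger}, they record which part of the kernel moves which block. We do this for two actions simultaneously. The kernels of a suitable normal subgroup on the individual blocks can be read off from the permutation character. If they are pairwise distinct, they match the blocks of $X$ with those of $Y$, and the problem becomes primitive. If some of them coincide, then counting edges forces a dihedral structure.

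By Riemann's existence theorem, trees are the monodromy actions of complex polynomials with squarefree derivative, and several of our preliminary lemmas are borrowed from that subject~\cite{Fried,Muller95,Muller98,Ritt}. Diagonal kernels also play a central role in the recent work of Behajaina, K\"onig and Neftin~\cite{BKN,BKN2}, who determine when $f(x)-g(y)$ is reducible. Their criterion is met as soon as $X$ and $Y$ have a common non-trivial quotient, so it does not decide transplantability. We do not use it.

\section{Preliminaries}\label{sec:preliminaries}

\begin{notation}\label{not:basic}
Since we need to pass to point stabilizers, in this section $W$ is any group with a distinguished finite generating family $(s_i)$ such that $s_i^2=1$. Graphs, trees and sides are defined as before. We let $\sigma$ be the product of the $s_i$ in some fixed order. A generator is \defn{active} on a $W$-set if it acts non-trivially. A transitive $W$-set with $n$ points is a tree if and only if the generators have $n-1$ two-cycles in total. In particular, a $W$-set transplantable with a tree is a tree.

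Let $Z$ be a tree and let $z\in Z$. For a side $\beta=(z',i)$, put $s_\beta=ps_ip^{-1}$, where $p$ is the product of the generators along the path from $z$ to $z'$. By Schreier's lemma the $s_\beta$ generate $W_z$, and we always equip $W_z$ with this family. Suppose that $X\to Z$ is a map of $W$-sets, with fibre $X_z$ over $z$. Transport along the edges of $Z$ identifies $X$ with $Z[X_z]$, where $t_\beta$ is the permutation induced by $s_\beta$. We call $\beta$ active on $X_z$ if $s_\beta$ is.

An automorphism $\alpha$ of $Z$ permutes the sides. We write $\Delta^\alpha$ for the set $\Delta$ equipped with the family $(t_{\beta\alpha})$.
\end{notation}

\begin{lemma}\label{l:basic}
Let $X$ be a tree with $n$ points.
\begin{enumerate}
\item\label{basic1} The element $\sigma$ acts on $X$ as an $n$-cycle.
\item\label{basic2} If $X\to Z$ is a surjective map of $W$-sets and $z\in Z$, then $Z$ is a tree, $X_z$ is a tree for $W_z$, and $\sigma^{|Z|}$ is a product of the $s_\beta$, each taken once.
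\item\label{basic3} A non-identity automorphism of a tree $Z$ has order $2$ and fixes no side. For $\alpha\in\Aut(Z)$, there is an isomorphism $Z[\Delta]\to Z[\Delta']$ inducing $\alpha$ on $Z$ if and only if $\Delta'\cong\Delta^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $X$, the element $\sigma$ is a product of $n-1$ transpositions forming a tree. Each of them joins two cycles of the preceding partial product, and this proves~\eqref{basic1}.

Let $m=|X_z|$. Each edge of $Z$ lifts to $m$ edges of $X$, so the connected graph $Z$ has fewer than $|Z|$ edges and is a tree. The other $m-1$ edges of $X$ are the $2$-cycles of the $t_\beta$, and hence $X_z$ is a tree. Since $\sigma$ is a full cycle on $Z$, reading the word $\sigma^{|Z|}$ from $z$ we meet each pair $(z',i)$ exactly once. Rewriting this word in the Schreier generators gives~\eqref{basic2}.

A non-identity automorphism of a transitive $W$-set fixes no point, and hence no side. On a tree it must therefore invert an edge, so its square fixes a point and is trivial. Finally, by~\eqref{eq:inflate}, an isomorphism inducing $\alpha$ has the form $(z,\delta)\mapsto(z\alpha,\delta\varphi)$, where $\varphi$ is a bijection that does not depend on $z$ and carries $t_\beta$ to $t'_{\beta\alpha}$.
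\end{proof}

\begin{notation}\label{not:blocks}
Let $X$ be a tree with $n$ points. By Lemma~\ref{l:basic}, a system of imprimitivity with blocks of size $m$ consists of the orbits of $\sigma^{n/m}$. When it exists, we denote it by $X/m$ and call $m$ a \defn{block size} of $X$. The block sizes are closed under $\gcd$ and $\mathrm{lcm}$, and a block size of a fibre $X_z$ is also a block size of $X$. A block size $m>1$ is \defn{minimal} if it is divisible by no other block size greater than $1$. In that case the \defn{local group}, induced on a block by its stabilizer, is primitive. Distinct minimal block sizes are coprime.

A tree with at most two active generators is a path with alternating colours, and we call it \defn{dihedral}. Suppose that it has $\ell\ge3$ points. Then it affords the dihedral group of order $2\ell$, its two active generators are reflections, and every divisor of $\ell$ is a block size. If $\ell$ is odd, the tree is determined by $\ell$ and its active generators. If $\ell$ is even, exactly one of the two active generators is a derangement, and the tree is determined once we also know which one.
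\end{notation}

\begin{lemma}\label{l:quotients}
Let $X$ and $Y$ be transplantable trees and let $m$ be a block size of $X$. Then $m$ is a block size of $Y$, and $X/m$ and $Y/m$ are transplantable.
\end{lemma}
\begin{proof}
The kernel $N$ of $W$ on $X/m$ contains $\sigma^{|X|/m}$, so its orbits on $X$ are the blocks. The fixed spaces of $N$ in $\Q X$ and $\Q Y$ are isomorphic $W$-modules, and they are the permutation modules on the two sets of $N$-orbits.
\end{proof}

\begin{theorem}[{Feit~\cite{Feit}, Jones~\cite{Jones}}]\label{thrm:jones}
Let $P$ be a primitive group of degree $m$ containing an $m$-cycle. Then $m$ is prime and $P\le\mathrm{AGL}_1(m)$; or $P\ge\Alt(m)$; or $\PGL_d(q)\le P\le\mathrm{P\Gamma L}_d(q)$, acting on $m=(q^d-1)/(q-1)$ points or hyperplanes; or $(P,m)$ is one of $(\PSL_2(11),11)$, $(M_{11},11)$ and $(M_{23},23)$.
\end{theorem}

The next lemma can also be extracted from~\cite{Muller95}. We give the short deduction from Theorem~\ref{thrm:jones}.

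\begin{lemma}\label{l:primitive}
Let $X$ be a primitive tree with $m\ge2$ points, and let $P$ be the group induced by $W$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $m$ is prime and $X$ is dihedral;
\item $m=4$, $P=\Sym(4)$, and there are exactly three active generators, all acting as transpositions;
\item $m\ge5$ and $P\ge\Alt(m)$;
\item $(P,m)$ is $(\PSL_3(2),7)$, $(\PSL_3(3),13)$ or $(\PSL_4(2),15)$, and there are exactly three active generators.
\end{enumerate}
If $Y$ is transplantable with $X$ and not isomorphic to $X$, then {\rm(d)} holds, and $X$ and $Y$ are the actions on points and on hyperplanes.
\end{lemma}
\begin{proof}
If at most two generators are active, then (a) holds. Suppose that $k\ge3$ generators are active. Since there are $m-1$ edges, one of them fixes at least $(m+2)/3$ points. Moreover, if no involution of $P$ fixes more than $(m+2)/3$ points, then $k=3$ and each active generator fixes exactly that many.

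In $\mathrm{AGL}_1(m)$, $\PSL_2(11)$, $M_{11}$ and $M_{23}$, an involution fixes at most $1$, $3$, $3$ and $7$ points respectively, so these groups do not occur. If $P\ge\Alt(m)$, we obtain (b) or (c). We may thus assume that $P$ is projective and $P\not\ge\Alt(m)$.

A linear involution fixes at most $1+(m-1)/q$ points. A non-linear one requires $q=q_0^2$ and fixes at most $m(q_0+1)/(q_0^d+1)$ points. Hence $q\le3$ or $(d,q)=(2,9)$. In the latter case, all the active generators fix four points and so lie in $\mathrm{P\Sigma L}_2(9)\cong\Sym(6)$, which has no element of order $m=10$. If $q=3$, then $k=3$ and each active generator fixes a hyperplane pointwise. As these three hyperplanes have no common point, $d=3$.

If $q=2$, an involution $t$ for which $t-1$ has rank $a$ satisfies $1\le a\le d/2$ and has $2^{d-1}(1-2^{-a})$ two-cycles. The total is $2^d-2$, so $k=3$ and the three ranks satisfy $2^{-a_1}+2^{-a_2}+2^{-a_3}=1+2^{2-d}$. The ranks are therefore $1,1,d-2$, and $d\le4$. Thus (d) holds.

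Finally, $P$ has a unique conjugacy class of subgroups of index $m$, except in case (d) and when $m=6$. For $m=6$, the element $\sigma$ is a $6$-cycle in only one of the two actions. In case (d), the two classes consist of the stabilizers of points and of hyperplanes.
\end{proof}

We call the groups and the trees in case (d) \defn{exceptional}. In an exceptional group, every involution fixes at least three points. The following count is a special case of the one behind Ritt's second theorem~\cite{Ritt}.

\begin{lemma}\label{l:product}
Let $A$ and $B$ be trees such that $A\times B$ is a tree and $|A|\geq3$ is odd. Then every generator active on $B$ has exactly one fixed point on $A$. In particular, $B$ is dihedral.
\end{lemma}
\begin{proof}
Suppose that $s_i$ moves $a_i$ points of $A$ and $b_i$ points of $B$. Then it moves $|B|a_i+|A|b_i-a_ib_i$ points of $A\times B$. Counting the edges of the three trees gives
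$$\sum_ia_ib_i=2(|A|-1)(|B|-1)=(|A|-1)\sum_ib_i.$$
As $|A|$ is odd, $a_i\le|A|-1$, and so equality holds whenever $b_i\ne0$. Each such generator accounts for half of the edges of $A$, so there are at most two of them.
\end{proof}

\begin{lemma}\label{l:twosystems}
If a tree has two distinct minimal block sizes, then neither of the two local groups is exceptional.
\end{lemma}
\begin{proof}
Let $X$ be the tree and let $m,m'$ be the block sizes, with $m$ odd. A block of size $m$ and a block of size $m'$ share at most one point. Hence the fibre of $X$ over a point of $X/mm'$ is $A\times B$, where $A$ is the fibre of $X/m'$, of size $m$, and $B$ is the fibre of $X/m$, of size $m'$. By Lemma~\ref{l:product}, $B$ is dihedral. Therefore the local group of degree $m'$ is soluble.

The local group of degree $m$ is a subgroup of the group induced on $A$, and it contains the image of the kernel on $B$. So these two groups have the same perfect residual. If the local group is exceptional, then so is $A$, by Lemma~\ref{l:primitive}. This is impossible, because some generator has exactly one fixed point on $A$.
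\end{proof}

\begin{lemma}\label{l:twosides}
Let $X=Z[\Delta]$ be a tree, and let $\eta\colon W\to\{\pm1\}$ be a homomorphism with $\eta(\sigma)=1$. Suppose that exactly two sides of $Z$ are active on $\Delta$, and that these are precisely the sides $(z,i)$ with $\eta(s_i)=-1$. Then $X$ is dihedral, and its active generators are those with $\eta(s_i)=-1$.
\end{lemma}
\begin{proof}
The number $k$ of generators with $\eta(s_i)=-1$ is positive, and it is even because $\eta(\sigma)=1$. These generators have two fixed points on $Z$ in total, so they account for $(k|Z|-2)/2$ of the $|Z|-1$ edges of $Z$. Hence $k=2$, and the other generators are inactive on $Z$. Their sides are inactive on $\Delta$, so they are inactive on $X$. The two generators with $\eta(s_i)=-1$ are active on $X$, since $\Delta$ is a tree with two active sides.
\end{proof}

\begin{notation}\label{not:core}
Let $m$ be a minimal block size of a tree $X$, with local group $P$, and put $Z=X/m$. Let $G$ be the group induced by $W$ on $X$ and let $N$ be the kernel of $G$ on $Z$. Since $N$ contains $\sigma^{|Z|}$, it induces on each fibre $X_z$ a normal subgroup of the local group containing an $m$-cycle. In particular, $N$ is soluble if and only if $P$ is.

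We define the \defn{core} $M$ of $N$ as follows. If $N$ is soluble, then $M=O_p(N)$, where $p$ is the prime dividing $m$. Otherwise, $M$ is the perfect residual of $N$. In either case $M\unlhd G$, and $M$ induces on each fibre the socle of the local group. When $m$ is prime and $N$ is soluble, $\sigma^{|Z|}\in M$.

When $m=4$, the group $N$ induces $\Sym(4)$ on each fibre. We then let $\rho_z\colon G_z\to\Sym(3)$ be the action on the three partitions of $X_z$ into pairs.
\end{notation}

\begin{lemma}\label{l:four}
If $m=4$, then the subgroups $N\cap\ker\rho_z$, for $z\in Z$, are pairwise distinct.
\end{lemma}
\begin{proof}
Fix $z$, put $L=N\cap\ker\rho_z$, and let $C$ be the set of points of $Z$ giving the same subgroup $L$. Then $C$ is a block, so it is a tree for its stabilizer $W_C$. Conjugation on $N/L\cong\Sym(3)$ gives a homomorphism $\varphi\colon W_C\to\Aut(N/L)\cong\Sym(3)$, which agrees with $\rho_z$ on $W_z$. In particular, $\varphi$ is surjective.

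Let $k$ be the number of distinguished generators of $W_C$ outside $\ker\varphi$. Each of them maps to a transposition. Since $\sigma^{|Z|}$ is a $4$-cycle on $X_z$, its image is odd. So the image of $\sigma^{|Z|/|C|}$ is odd as well, and Lemma~\ref{l:basic}\eqref{basic2} shows that $k$ is odd. By surjectivity, $k\ge3$.

Every fixed point on $C$ of one of these $k$ generators gives a side of $C$ that is active on $X_z$, and there are only three active sides. Hence $C$ has at least $(3|C|-3)/2$ edges. As it has $|C|-1$ edges, $|C|=1$.
\end{proof}

\section{Step 1}\label{sec:step1}
We now begin the proof of Theorem~\ref{thrm:main}, leaving its last assertion to Section~\ref{sec:final}. Let $X$ and $Y$ be transplantable trees for which neither part~\eqref{main1} nor part~\eqref{main2} holds, with $n=|X|$ as small as possible. By minimality and Lemma~\ref{l:quotients}, for every block size $k>1$ of $X$ we have:
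\begin{equation}\label{eq:induction}
\text{$X/k\cong Y/k$, unless $X/k$ has an exceptional local group.}
\end{equation}
Here and below, local groups always refer to minimal block sizes. Our first task is to show that there is only one way to start the descent.

\begin{lemma}\label{l:step1}
The tree $X$ has a unique minimal block size.
\end{lemma}
\begin{proof}
Suppose that $m$ and $m'$ are distinct minimal block sizes, with $m$ odd. Put $Z_0=X/mm'$. As in the proof of Lemma~\ref{l:twosystems}, we have
$$X/m'=Z_0[A],\qquad X/m=Z_0[B],\qquad X=Z_0[A\times B],$$
where $|A|=m$ and $|B|=m'$. The trees $A$ and $B$ are primitive, and by Lemma~\ref{l:product} neither is exceptional. So each of $X/m$ and $X/m'$ has a local group that is not exceptional. By Lemma~\ref{l:twosystems}, it then has no exceptional local group at all, and~\eqref{eq:induction} gives $X/m\cong Y/m$ and $X/m'\cong Y/m'$.

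We use the first isomorphism to identify $Y/m$ with $Z_0[B]$, and hence $Y/mm'$ with $Z_0$. The second isomorphism induces an automorphism $\alpha$ of $Z_0$. By Lemma~\ref{l:basic}\eqref{basic3},
$$Y\cong Z_0[A^\alpha\times B].$$
As $X\not\cong Y$, we have $\alpha\ne1$. Let $\beta$ be a side of $Z_0$ active on $B$, so that $\beta\alpha\ne\beta$. Applying Lemma~\ref{l:product} to $A\times B$ and to $A^\alpha\times B$, we see that $t_\beta$ and $t_{\beta\alpha}$ each have exactly one fixed point on $A$. Together they account for all the edges of $A$.

Thus $A$ and $A^\alpha$ are dihedral trees of the same odd size, both with active sides $\beta$ and $\beta\alpha$. Hence $A\cong A^\alpha$ and $X\cong Y$, a contradiction.
\end{proof}

\begin{notation}\label{notationstep1}
Let $m$ be the minimal block size of $X$, and let $Z$, $P$, $G$, $N$ and $M$ be as in Notation~\ref{not:core}. By Lemma~\ref{l:quotients}, $m$ is also the minimal block size of $Y$, and $Z'=Y/m$ is transplantable with $Z$. Transplantable $W$-sets have the same kernel, so $Y$ gives rise to the same groups $G$, $N$ and $M$.

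Lemma~\ref{l:step1} will be used in the following form: every non-trivial block of $X$ is a union of fibres $X_z$ with $z\in Z$.
\end{notation}

\section{Step 2}\label{sec:step2}
We keep Notation~\ref{notationstep1} and compare the kernels of $M$ on the various fibres. Let $Z_0$ be the set of the kernels of $M$ on the fibres $X_z$, with $z\in Z$. The group $W$ acts transitively on $Z_0$ by conjugation. Let $b$ be the number of fibres with a given kernel, so that $Z_0=X/mb$.

\begin{lemma}\label{l:step2a}
The set of the kernels of $M$ on the fibres of $Y\to Z'$ is also $Z_0$. Moreover, $b>1$.
\end{lemma}
\begin{proof}
Let $V_z$ be the space of vectors in $\Q X_z$ with coordinate sum zero. The group induced by $N$ on $X_z$ is either $2$-transitive or transitive of prime degree, so $V_z$ is an irreducible $\Q N$-module. The kernel of $M$ on $V_z$ is its kernel on $X_z$, and
$$\Q X=(\Q X)^M\oplus\bigoplus_{z\in Z}V_z.$$
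Therefore $Z_0$ is the set of proper subgroups of $M$ that occur as the kernel of $M$ on an irreducible $N$-submodule of $\Q X$. For $K\in Z_0$, the sum $V(K)$ of the irreducible $N$-submodules on which $M$ has kernel $K$ is the sum of the corresponding $b$ spaces $V_z$. These descriptions involve only the $W$-module $\Q X\cong\Q Y$, so they apply equally to $Y$.

Suppose that $b=1$. Then $Z$ and $Z'$ are both identified with $Z_0$. For $z\in Z_0$, the permutation modules $\Q X_z$ and $\Q Y_z$ are both isomorphic to $\Q\oplus V(z)$ as $W_z$-modules. So $X_z$ and $Y_z$ are transplantable primitive trees. By Lemma~\ref{l:primitive}, part~\eqref{main1} or part~\eqref{main2} of Theorem~\ref{thrm:main} holds, contrary to our choice of $X$ and $Y$.
\end{proof}

\begin{notation}\label{notationstep2}
We identify both $X/mb$ and $Y/mb$ with $Z_0$. We fix $w\in Z_0$, and write $K$ for $w$ regarded as a subgroup of $M$. Let $B\subseteq Z$ be the fibre over $w$, so that $|B|=b$, and put $\sigma_w=\sigma^{|Z_0|}$. Then $X_w$, $Y_w$ and $B$ are trees for $W_w$, and $\sigma_w$ is a product of the distinguished generators of $W_w$, each taken once.
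\end{notation}

\begin{lemma}\label{l:step2b}
The block size $m$ is prime, and the fibres $X_z$ and $Y_{z'}$, for $z\in Z$ and $z'\in Z'$, are dihedral.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:primitive}, it suffices to show that $m\ne4$ and that $N$ is soluble.

Suppose that $m=4$. For $z\in B$, the quotient $M/K$ is the Klein four-group acting on $X_z$. Hence $N\cap\ker\rho_z$ is the centralizer of $M/K$ in $N$, which does not depend on $z\in B$. As $b>1$, this contradicts Lemma~\ref{l:four}.

Suppose that $N$ is insoluble. Fix $z\in B$ and identify $M/K$ with the socle $T$ of the local group on $X_z$. The element $\sigma_w$ induces an automorphism $\theta$ of $T$, and $\theta^b$ is conjugation by the $m$-cycle $x$ induced by $\sigma^{|Z|}$ on $X_z$. Thus $\theta$ centralizes $x$.

We claim that $\theta$ preserves the conjugacy class of point stabilizers of $T$. This is clear if $T=\Alt(m)$ with $m\ne6$. If $m=6$, it holds because an outer automorphism of $\Sym(6)$ does not preserve the class of $6$-cycles. If $T=\PSL_d(q)$ is exceptional, an outer automorphism maps $x$ to a conjugate of $x^{-1}$. But $x$ is not conjugate to $x^{-1}$: its eigenvalues are $\lambda,\lambda^q,\ldots$ with $\lambda$ of order $m$, and $-1$ is not a power of $q$ modulo $m$. So $\theta$ is inner, and the claim follows.

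Since $\sigma_w$ is transitive on $B$, the fibres $X_z$ with $z\in B$ are isomorphic $M$-sets. Distinct points of one fibre have distinct stabilizers in $M$. Therefore having the same stabilizer in $M$ is a $W_w$-invariant equivalence relation on $X_w$, and each of its classes meets each of these fibres exactly once. These classes are blocks of size $b>1$, contradicting Lemma~\ref{l:step1}.
\end{proof}

\section{Step 3}\label{sec:step3}
The case $m=2$ requires us to go one level further up. In this section we assume that $m=2$, so that $M=N$ is an elementary abelian $2$-group.

\begin{lemma}\label{l:step3}
The integer $b$ is even, and $2$ is a block size of $Z$.
\end{lemma}
\begin{proof}
Since $b>1$ is a block size of $Z$, some minimal block size $e$ of $Z$ divides $b$. Suppose that $e>2$. Let $u\in Z/e$ lie over $w$. Then $Z_u$ is a primitive tree with $e$ points, and $X_u$ consists of $e$ pairs.

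Let $J$ be the group induced by $W_u$ on $X_u$, and let $V$ be the kernel of $J$ on $Z_u$. The elements of $V$ flip some of the pairs and fix the others. Let $j_0\in V$ flip all of them; it is central in $J$. Since $N$ has the same kernel on all these pairs, the image of $N$ in $J$ is $\langle j_0\rangle$.

Let $N_1$ be the kernel of $G$ on $Z/e$, and let $M_1/N$ be the core of $N_1/N$ for the tree $Z$. Let $J_1$ be the image of $M_1$ in $J$. Then $J_1\unlhd J$, the group $J_1$ is transitive on $Z_u$, and $J_1/\langle j_0\rangle$ is a quotient of $M_1/N$. By Lemma~\ref{l:step1}:
\begin{equation}\label{eq:nosplit}
\text{no normal subgroup of $J$ has two orbits on $X_u$, each transitive on $Z_u$.}
\end{equation}
Here we mean that each of the two orbits projects onto $Z_u$. We go through the cases of Lemma~\ref{l:primitive} for $Z_u$.

\smallskip
\noindent\textit{The tree $Z_u$ is dihedral.} Then $e$ is an odd prime and $M_1/N$ is an $e$-group. Hence $J_1=\langle j_0\rangle\times O_e(J_1)$, and $O_e(J_1)$ contradicts~\eqref{eq:nosplit}.

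\smallskip
\noindent\textit{The group $J/V$ is insoluble.} Let $T$ be its socle. The group $M_1/N$ is a direct power of $T$, and hence so is $J_1/\langle j_0\rangle$. As $V$ is a $2$-group, $J_1/\langle j_0\rangle\cong T$. For $z\in Z_u$ and $x\in X_z$, the subgroup $(J_1)_x$ is a complement to $\langle j_0\rangle$ in $(J_1)_z$. So the central extension $J_1$ of $T$ splits over $T_z$.

It follows that the extension splits. For exceptional $T$, this is Gasch\"utz's theorem, because $e$ is odd. For $T=\Alt(e)$, the subgroup $T_z$ contains a double transposition, and these lift to elements of order $4$ in the non-split double cover. Thus $J_1=S\times\langle j_0\rangle$, where $S=[J_1,J_1]\cong T$ is normal in $J$.

By~\eqref{eq:nosplit}, $S$ is transitive on $X_u$, so $S_x$ has index $2$ in $S_z$. Neither $\Alt(e-1)$ nor $2^3{:}\PSL_3(2)$ has a subgroup of index $2$. This leaves two possibilities for $(S,S_z,S_x)$:
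$$(\PSL_3(2),\,\Sym(4),\,\Alt(4))\quad\text{and}\quad(\PSL_3(3),\,3^2{:}\mathrm{GL}_2(3),\,3^2{:}\mathrm{SL}_2(3)).$$
Since $V\cap S=1$, the group $V$ centralizes $S$, which is transitive on the pairs. So $V=\langle j_0\rangle$ and $J=S\times\langle j_0\rangle$.

In both possibilities, $S$ has a single class of involutions, and $S_z$ contains involutions both inside and outside $S_x$. Therefore each involution $t\in S$ fixes some pair pointwise and flips some other pair, and the same is true of $tj_0$. So each of the three generators active on $Z_u$ flips a pair. This gives three sides of $Z_u$ that are active on $X_z$. However, a tree with two points has only one active generator.

\smallskip
\noindent\textit{We have $e=4$.} Exactly one side of $Z_u$ is active on the pairs, and each edge of $Z_u$ lifts to two edges of $X_u$. Hence exactly one generator of $W_u$ is an odd permutation of $X_u$. On the other hand, three generators are odd on $Z_u$. So the sign character of $J$ on $X_u$ does not factor through $J/V=\Sym(4)$. Thus some element of $V$ flips an odd number of pairs, and it follows that $|V|=2^4$.

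Let $J_2\unlhd J$ be the image of $N_1$. It maps onto $\Sym(4)$, and so it contains the subgroup $E=[V,J_2]$ of order $8$, consisting of the elements that flip an even number of pairs. Let $\rho_u$ be as in Notation~\ref{not:core}, for the tree $Z$. The quotient $J_2/\langle j_0\rangle$ of $N_1/N$ has two chief factors of order $4$, namely $E/\langle j_0\rangle$ and the Klein four-subgroup of $\Sym(4)$. The centralizer in $N_1/N$ of each of them is $(N_1/N)\cap\ker\rho_u$.

However, $N_1/N$ is a subdirect product of copies of $\Sym(4)$ indexed by $Z/4$. Its core embeds in the direct sum of the corresponding Klein four-groups, and the quotient by the core embeds in a direct power of $\Sym(3)$, so it is supersoluble. By Lemma~\ref{l:four}, the Klein four-groups have pairwise distinct centralizers in $N_1/N$. So a chief series of $N_1/N$ has at most one factor of order $4$ with a given centralizer. This contradicts the Jordan--H\"older theorem.

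\smallskip
Therefore $e=2$, as required.
\end{proof}

\section{Final step}\label{sec:final}

\begin{lemma}\label{l:final}
The trees $X_w$ and $Y_w$ are dihedral and have the same active generators.
\end{lemma}
\begin{proof}
We construct a homomorphism $\eta\colon W_w\to\{\pm1\}$, defined in terms of $\sigma$, $M$ and $K$ only, and we show that $X_w$ is dihedral with active generators those outside $\ker\eta$. By Lemmas~\ref{l:quotients} and~\ref{l:step2a}, the same argument then applies to $Y_w$, with the same $\eta$.

Suppose first that $m$ is odd. Let $\eta$ be the character by which $W_w$ acts on the group $M/K$ of order $m$. It takes values in $\{\pm1\}$, because $W_w$ is generated by elements whose square is trivial. As $\sigma_w$ centralizes $\sigma^{|Z|}\in M\setminus K$, we have $\eta(\sigma_w)=1$.

Let $z\in B$. The group $M/K$ acts on the dihedral tree $X_z$ as its group of rotations. So a side $\beta$ of $B$ satisfies $\eta(s_\beta)=-1$ if and only if it is one of the two sides active on $X_z$. Since $s_\beta$ is conjugate in $W_w$ to the generator giving the colour of $\beta$, Lemma~\ref{l:twosides} applies to $X_w=B[X_z]$.

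Suppose now that $m=2$. By Lemma~\ref{l:step3}, $Z$ has blocks of size $2$, and $B$ is a union of such blocks. The element $j=\sigma^{n/4}$ exchanges the two points of each of these blocks, so its image in $G/N$ is central. For $g\in W_w$, define
$$\eta(g)=[g,j]K\in N/K\cong\{\pm1\}.$$
This is a homomorphism, because $[gh,j]=[g,j]^h[h,j]$ and $W_w$ centralizes $N/K$. Clearly $\eta(\sigma_w)=1$.

Let $u\in B/2$. The tree $X_u$ has four points and blocks of size $2$. The side active on $X_u/2$ accounts for two of its three edges, so $X_u$ is dihedral with two active sides. The element $j$ acts on $X_u$ as a $4$-cycle, and the kernel of $N$ on $X_u$ is $K$. So a side $\beta$ of $B/2$ satisfies $\eta(s_\beta)=-1$ if and only if $s_\beta$ does not commute with this $4$-cycle, that is, if and only if $\beta$ is active on $X_u$. Hence Lemma~\ref{l:twosides} applies to $X_w=(B/2)[X_u]$.
\end{proof}

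\begin{proof}[Proof of Theorem~\ref{thrm:main}]
We continue with the minimal counterexample of Sections~\ref{sec:step1}--\ref{sec:step3}. Put $\ell=mb$, and let $\beta_1$ and $\beta_2$ be the two sides of $Z_0$ that are active on $X_w$ and on $Y_w$. Since $X=Z_0[X_w]$ and $Y=Z_0[Y_w]$ are not isomorphic, neither are $X_w$ and $Y_w$. By Lemma~\ref{l:final} and Notation~\ref{not:blocks}, $\ell$ is even. Moreover, we may choose the labels so that $s_{\beta_1}$ is a derangement on $X_w$ and $s_{\beta_2}$ is a derangement on $Y_w$. Observe that $\ell\ge4$.

The quotients $X/(\ell/2)$ and $Y/(\ell/2)$ have fibres of size $2$ over $Z_0$, with active sides $\beta_1$ and $\beta_2$ respectively. As $2$ is a minimal block size of $X/(\ell/2)$, this tree has no exceptional local group, by Lemma~\ref{l:twosystems}. So~\eqref{eq:induction} shows that the two quotients are isomorphic. An isomorphism between them induces an automorphism $\alpha$ of $Z_0$ taking $\beta_1$ to $\beta_2$, and $\alpha$ has order $2$ by Lemma~\ref{l:basic}\eqref{basic3}. Thus $\alpha$ exchanges $\beta_1$ and $\beta_2$. It follows that $Y_w\cong X_w^\alpha$, and hence $X\cong Y$. This contradiction shows that part~\eqref{main1} or part~\eqref{main2} always holds.

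For the converse, let $X=Z[\Delta]$ be a tree as in part~\eqref{main2}, and put $Y=Z[\Delta^*]$ and $m=|\Delta|$. The point--hyperplane incidence matrix is invertible and intertwines the actions on $\Delta$ and $\Delta^*$. By~\eqref{eq:inflate}, its tensor product with the identity matrix indexed by $Z$ intertwines the actions on $X$ and $Y$. So $X$ and $Y$ are transplantable.

An isomorphism from $X$ to $Y$ would induce an automorphism $\alpha$ of $Z=X/m=Y/m$ permuting the three active sides. A non-identity automorphism has order $2$ and fixes no side, so $\alpha=1$. But then the actions on $\Delta$ and $\Delta^*$ would be equivalent, and they are not.

Finally, by Lemma~\ref{l:twosystems}, $m$ is the only minimal block size of $X$. Hence $X$ determines $Z$ and $\Delta$. It also determines $\Delta^*$, which is the only other transitive action of degree $m$ of the local group.
\end{proof}

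\end{document}
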